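# A short proof of the Hirai–Yabe formula for principal minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai and Yabe expressed every principal minor of the matrix $(t^{d_{ij}})$ of a tree as a signed sum over subforests. We prove their formula with one row operation and one column operation. If a variable of square zero is added to each diagonal entry, the determinant records all principal minors, yet it factors over the edges of the tree. Multiplying out the product gives the formula.

## 1. Introduction

Let $T=(V,E)$ be a finite tree with an indeterminate $t_e$ on each edge. Let $A=(a_{ij})_{i,j\in V}$, where $a_{ij}$ is the product of the $t_e$ along the path from $i$ to $j$, and $a_{ii}=1$. Setting every $t_e=t$ gives $A=(t^{d_{ij}})$, where $d_{ij}$ is the distance in $T$. For $X\subseteq V$, let $A[X]$ be the principal submatrix indexed by $X$.

A subgraph $F=(V_F,E_F)$ of $T$ is *spanned by $X$* if $X\subseteq V_F$ and all leaves of $F$ lie in $X$. Here a leaf is a vertex of degree at most one. Write $c(F)$ for the number of components of $F$. For $X\neq\emptyset$, let $T_X=(V_X,E_X)$ be the smallest subtree containing $X$.

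The following is the main theorem of Hirai and Yabe [6, Theorem 1.2], in its edge-weighted form.

**Theorem 1.** *For every $X\subseteq V$,*

$$
\det A[X]=\sum_F(-1)^{|X|+c(F)}\prod_{e\in E_F}t_e^2\prod_{v\in V_F\setminus X}(\deg_F v-1), \tag{1}
$$

*where $F$ ranges over the subgraphs of $T$ spanned by $X$. If $X\ne\emptyset$ and $t_e=t^{l(e)}$ with all $l(e)>0$, then the leading term is*

$$
(-1)^{|X|+1}\,t^{\,2\sum_{e\in E_X}l(e)}\prod_{v\in V_X\setminus X}(\deg_{T_X}v-1). \tag{2}
$$

### Previous work

The case $X=V$ is the identity $\det A=\prod_e(1-t_e^2)$ of Yan and Yeh [9]; see also Bapat, Lal and Pati [2]. It is easily proved by removing one leaf at a time. This does not apply directly to $A[X]$, because the neighbour of a leaf need not belong to $X$.

The only proof of the full formula (1) that I know in the literature is the original one [6, §3.1]. It takes five lemmas:

- The determinant is expanded over cycle partitions of $X$.
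- Partitions that traverse an edge four or more times are cancelled, using a flip operation and a regular bipartite graph.
- The remaining signed counts are reduced to stars by cutting edges, and the stars are evaluated by two recurrences.

Later work treats related questions. Choudhury and Khare [3] compute minors of more general matrices when the retained vertices induce subtrees. Richman, Shokrieh and Wu [7] and Gutiérrez and Lillo [5] give forest formulas for the principal minors of the ordinary distance matrix $(d_{ij})$. Baker, Huh, Kummer and Lorscheid [1, Appendix A] collect six proofs that tree distance matrices have Lorentzian signature.

### What is new

The new ingredient is the product formula (3) below, which is a generating function for all principal minors of $A$. Since it involves the whole tree, leaf removal applies to it just as in the case $X=V$. Theorem 1 follows by reading off one coefficient.

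The proof uses only elementary properties of determinants over a commutative ring. It quotes no result about trees or their matrices, not even the case $X=V$.

Leaf removal and the use of square-zero variables to mark subsets are standard devices. Expanding a product over edges into a degree-weighted sum over subgraphs is familiar from the Ising model; see Watanabe and Fukumizu [8, §3.1].

Section 2 is the entire proof. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

Adjoin to $\mathbb Z[t_e:e\in E]$ commuting variables $y_v$ $(v\in V)$ subject to $y_v^2=0$. The squarefree monomials in the $y_v$ form a basis of the resulting ring over $\mathbb Z[t_e:e\in E]$, so we may compare their coefficients. Put $z_v=1+y_v$. Then $z_v^{-1}=1-y_v$, and

$$
z_v^{\,k}=1+ky_v\qquad\text{for all }k\in\mathbb Z .
$$

Let $M=A+\operatorname{diag}(y_v)$. By multilinearity in the rows, $\det A[X]$ is the coefficient of $\prod_{v\notin X}y_v$ in $\det M$.

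**Product formula.**

$$
\det M=\prod_{v\in V}z_v\prod_{e=uv\in E}\Bigl(1-\frac{t_e^2}{z_uz_v}\Bigr). \tag{3}
$$

*Proof.* This is clear if $|V|=1$. Otherwise let $\ell$ be a leaf, listed last, and let $e=\ell p$ be its edge. Then $a_{\ell j}=t_e\,a_{pj}$ for all $j\ne\ell$. In $M$, subtract $t_e$ times row $p$ from row $\ell$, and then $t_e$ times column $p$ from column $\ell$. The result is

$$
\begin{pmatrix}
M' & -t_e\,y_p\,\mathbf e_p\\[2pt]
-t_e\,y_p\,\mathbf e_p^{\top} & z_\ell-t_e^2(1-y_p)
\end{pmatrix},
$$

where $M'$ is the matrix $M$ of the tree $T-\ell$, and $\mathbf e_p$ is the $p$-th unit vector.

A term of this determinant that avoids the corner entry uses one off-diagonal entry of the last row and one of the last column. It is therefore a multiple of $y_p^2=0$. Hence

$$
\det M=\Bigl(z_\ell-\frac{t_e^2}{z_p}\Bigr)\det M'
=z_\ell\Bigl(1-\frac{t_e^2}{z_\ell z_p}\Bigr)\det M',
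$$

and (3) follows by induction. $\square$

Now multiply out (3). Writing $\deg_S v$ for the number of edges of $S\subseteq E$ at $v$, we get

$$
\det M=\sum_{S\subseteq E}\ \prod_{e\in S}(-t_e^2)\prod_{v\in V}z_v^{\,1-\deg_S v}.
$$

Since $z_v^{\,1-\deg_Sv}=1+(1-\deg_S v)\,y_v$, the coefficient of $\prod_{v\notin X}y_v$ is

$$
\det A[X]=\sum_{S\subseteq E}\ \prod_{e\in S}(-t_e^2)\prod_{v\notin X}(1-\deg_S v). \tag{4}
$$

This is (1) in different notation. Indeed, the term of $S$ vanishes if some $v\notin X$ has $\deg_S v=1$. The other sets $S$ correspond bijectively to the subgraphs $F$ spanned by $X$: take $E_F=S$, and let $V_F$ consist of $X$ and the ends of the edges in $S$. Vertices outside $V_F$ contribute the factor $1$. Since $c(F)=|V_F|-|E_F|$, the sign is

$$
(-1)^{|E_F|+|V_F\setminus X|}=(-1)^{|X|+c(F)}.
$$

For (2), note that each edge of such an $F$ lies on a path between two leaves of $F$, so $E_F\subseteq E_X$. Equality holds exactly for $F=T_X$, which is itself spanned by $X$. Its term is (2), and it is nonzero because every vertex of $V_X\setminus X$ has degree at least two in $T_X$. $\blacksquare$

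**Example.** Let $T$ be the star with centre $0$ and leaves $X=\{1,2,3\}$, with all $t_e=t$. After setting $y_1=y_2=y_3=0$, the right side of (3) is

$$
z_0(1-t^2/z_0)^3=z_0-3t^2+3t^4z_0^{-1}-t^6z_0^{-2}.
$$

The coefficient of $y_0$ is $1-3t^4+2t^6$. This is the determinant of the $3\times3$ matrix with $1$ on the diagonal and $t^2$ elsewhere.

## 3. Two extensions

**Directed weights.** Give each edge $uv$ two weights $t_{u\to v}$ and $t_{v\to u}$, and let $a_{ij}$ be the product along the directed path from $i$ to $j$. Use $t_{\ell\to p}$ in the row operation and $t_{p\to\ell}$ in the column operation. The same proof gives (1), (3) and (4), with $t_e^2$ replaced by $t_{u\to v}\,t_{v\to u}$.

**Cut vertices.** Let $A$ now be any square matrix over a commutative ring, indexed by $V=V_1\cup V_2$ with $V_1\cap V_2=\{p\}$. Suppose that $a_{pp}=1$, and that $a_{ij}=a_{ip}a_{pj}$ whenever one of $i,j$ lies in $V_1$ and the other in $V_2$. Then $M=A+\operatorname{diag}(y_v)$ satisfies

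$$
\det M=z_p^{-1}\,\det M[V_1]\,\det M[V_2]. \tag{5}
$$

To prove this, take the Schur complement of the invertible entry $z_p$ in $M$. For $i,j$ on opposite sides of $p$, its $(i,j)$ entry is

$$
a_{ij}-a_{ip}a_{pj}z_p^{-1}=y_p\,a_{ij}.
$$

A permutation that uses one such entry uses at least two, so it contributes zero. The determinant of the Schur complement is therefore the product of the determinants of its two diagonal blocks:

$$
\frac{\det M}{z_p}=\frac{\det M[V_1]}{z_p}\cdot\frac{\det M[V_2]}{z_p}.
$$

This is (5). Its constant term is the known multiplicativity of the determinant of a product distance matrix over the blocks of a graph (see [3, Theorem C]). The other coefficients give all the remaining principal minors.

## 4. The companion Pfaffian formula

Hirai and Yabe also prove a skew-symmetric analogue [6, Theorem 1.4]. It can be viewed as the tree case of the Pfaffian formula for boundary spin correlations of planar Ising models [4]. For completeness, here is a short direct proof.

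Order $V$ linearly, and let $B=(b_{ij})$ be skew-symmetric with $b_{ij}=a_{ij}$ for $i<j$, where $A$ is as in Section 1. A set $X=\{i_1<\dots<i_{2n}\}$ is *nicely ordered* if the tour $i_1\to\dots\to i_{2n}\to i_1$ in $T$ uses each edge at most twice. Let $O_X$ be the set of edges whose removal splits $X$ into two parts of odd size.

**Theorem 2.** *If $X$ is nicely ordered, then $\operatorname{Pf}B[X]=\prod_{e\in O_X}t_e$.*

*Proof.* Fix an edge $e=uv$. It splits $X$ into a part $I$ on the side of $u$ and a part $J$ on the side of $v$, named so that $i_1\in J$. The tour crosses $e$ at most twice, so $I$ is a possibly empty interval of $X$. Hence

$$
b_{ij}=t_e\,a_{iu}\,(\pm a_{vj})\qquad(i\in I,\ j\in J),
$$

with a sign that depends only on $j$. Entries within $I$ or within $J$ do not involve $t_e$. Thus $B[X]=B_0+t_eB_1$, where $B_0$ and $B_1$ are free of $t_e$ and $B_1$ has rank at most two. So $\det B[X]=(\operatorname{Pf}B[X])^2$ has degree at most two in $t_e$, and $\operatorname{Pf}B[X]$ has degree at most one.

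In every perfect matching of $X$, the number of pairs joining $I$ to $J$ has the parity of $|I|$. Hence in every monomial of $\operatorname{Pf}B[X]$, the exponent of $t_e$ is $1$ if $e\in O_X$ and $0$ otherwise. As $e$ was arbitrary, $\operatorname{Pf}B[X]$ is a constant times $\prod_{e\in O_X}t_e$.

Setting all $t_e=1$ shows that the constant is the Pfaffian $c_n$ of the $2n\times2n$ skew-symmetric matrix with ones above the diagonal. Expansion along the first row gives $c_n=(1-1+\dots+1)\,c_{n-1}=c_{n-1}$, and $c_1=1$. $\blacksquare$

## References

1. M. Baker, J. Huh, M. Kummer and O. Lorscheid, *Lorentzian polynomials and matroids over triangular hyperfields 2: Analytic aspects*, arXiv:2607.15375.
2. R. B. Bapat, A. K. Lal and S. Pati, *A $q$-analogue of the distance matrix of a tree*, Linear Algebra Appl. 416 (2006), 799–814.
3. P. N. Choudhury and A. Khare, *Distance matrices of a tree: two more invariants, and in a unified framework*, arXiv:1903.11566.
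4. J. Groeneveld, R. J. Boel and P. W. Kasteleyn, *Correlation-function identities for general planar Ising systems*, Physica A 93 (1978), 138–154.
5. Á. Gutiérrez and A. Lillo, *Principal minors of the distance matrix of a tree*, arXiv:2407.01966.
6. H. Hirai and A. Yabe, *A combinatorial formula for principal minors of a matrix with tree-metric exponents and its applications*, arXiv:1311.7238.
7. H. Richman, F. Shokrieh and C. Wu, *Principal minors of tree distance matrices*, arXiv:2411.11488.
8. Y. Watanabe and K. Fukumizu, *New graph polynomials from the Bethe approximation of the Ising partition function*, arXiv:0908.3850.
9. W. Yan and Y.-N. Yeh, *The determinants of $q$-distance matrices of trees and two quantities relating to permutations*, Adv. Appl. Math. 39 (2007), 311–321; arXiv:math/0602159.
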